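\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
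\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Large data for kinetic-type Mean Field Games]{Large data for kinetic-type Mean Field Games with non-separable local Hamiltonians and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unique smooth solutions, for large data and on arbitrary time horizons, of Mean Field Games whose non-separable Hamiltonian and terminal cost depend locally on the density. The agents steer any controllable linear system, for instance by choosing their acceleration. They are subject to a weak noise, which may be arbitrarily degenerate and need not act in the controlled directions. On short horizons the noise may have any size. The main hypotheses are Lions' monotonicity condition and an entropic cost at low density. Congestion models with couplings of any power growth are covered in every dimension. The proof combines linear estimates that are uniform in the diffusion matrix with a maximum principle that tolerates large errors, provided they vanish with the density.
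\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFGs), due to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe the equilibria of a continuum of agents by a backward equation for a value function $u$ and a forward equation for a density $m$. Here the state of an agent follows
\[
dZ_t=(BZ_t+\Pi\alpha_t)\,dt+\sqrt{2A}\,dW_t ,
\]
where $\alpha_t\in\R^d$ is the control and $B\in\R^{n\times n}$, $\Pi\in\R^{n\times d}$, $A=A^\top\ge0$ are constant matrices. The corresponding system on $(0,T)\times\Omega$ is
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_tu-Bz\cdot Du-A:D^2u+H(t,z,m,\Pi^\top Du)=0,\\[2pt]
\partial_tm+\div(mBz)-A:D^2m-\div\big(m\,\Pi D_pH(t,z,m,\Pi^\top Du)\big)=0,\\[2pt]
u(T,z)=g(z,m(T,z)),\qquad m(0,z)=m^0(z).
\end{cases}
\end{equation}
Both $H$ and $g$ depend on the pointwise value of $m$. The leading example is the \emph{kinetic} one, where $z=(x,v)$, $Bz=(v,0)$ and $\Pi\alpha=(0,\alpha)$. The state space $\Omega$ is $\R^n$; in the kinetic case we also allow $\TT^d\times\R^d$.

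\medskip
\noindent{\bf Literature review.}
Our starting point is the work of Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM}. Building on the parabolic theory of \cite{Amb} (see also \cite{CGM}), they solve the kinetic system in Sobolev spaces for non-separable Hamiltonians with no structure. Their result has two restrictions. The horizon, the Hamiltonian and the terminal cost must be jointly small. Moreover the noise must be \emph{aligned} with the control, in the sense that $A\ge\Pi\Pi^\top/C$. As they explain, the nonlinearity loses a full derivative in the controlled directions, and hypoellipticity does not recover it.

For large data, systems of the form \eqref{eq:MFG} with regularizing couplings are studied in \cite{AMMT,CM}. With local couplings and separable Hamiltonians, weak solutions are constructed in \cite{GPM} for the deterministic kinetic system, in \cite{Mim} for kinetic diffusion, and in \cite{CGPT} for degenerate diffusions with all directions controlled. H\"older estimates for the Hamilton--Jacobi equations of linear control systems are the subject of \cite{GPM2}. For non-separable congestion models with non-degenerate noise, weak solutions are obtained in \cite{AP}. Even for the Laplacian on the torus, smoothness for general power couplings and for local terminal costs is listed as open in \cite{Gof}.

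The closest results on smooth solutions concern deterministic games in which every direction is controlled. Lions \cite{Lio} observed that eliminating $m$ then gives a quasilinear elliptic equation in space-time. Mu\~noz \cite{Mun1,Mun2} used this to prove classical solvability on the torus, including for non-separable Hamiltonians, when the cost tends to $-\infty$ at zero density. Porretta \cite{Por} treated the entropic planning problem. The gradient bounds in these works use the coercivity of $H$ in the whole gradient, which fails for \eqref{eq:MFG} when $d<n$.

\medskip
\noindent{\bf Our contributions in this paper.}
We remove the smallness of the data and of the horizon, as well as the alignment condition, for monotone games with weak noise. The precise statement is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $(B,\Pi)$ be controllable. Let $H$ satisfy Lions' monotonicity condition and natural growth conditions, and be entropic at low density. Let $g$ and $m^0$ be smooth, with matching tails and with $g$ increasing in $m$. The data may have any size.
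\begin{enumerate}[(i)]
\item For every $T>0$ there is $\epsilon_*>0$ such that \eqref{eq:MFG} has a unique smooth solution for every $A\ge0$ with $|A|\le\epsilon_*$. Its derivatives are bounded independently of $A$, and it converges at rate $O(|A|)$ to the solution for $A=0$.
\item For every $A\ge0$, \eqref{eq:MFG} has a unique smooth solution if $T$ is small.
\end{enumerate}
\end{thm}

A model Hamiltonian is
\begin{equation}\label{eq:model}
H=\frac{|p|^2}{2(1+am)^\alpha}-(am)^\beta-\log m-V-U,\qquad 0\le\alpha<2,\quad\beta>0,
\end{equation}
where $V$ is a confining potential and $a>0$ and $U$ depend on $(t,z)$. There is no relation between $\beta$ and the dimension. For $\alpha=1$ the first term is the congestion example of \cite{AGM}, up to constants and their sign convention. We know of no earlier construction of smooth solutions for large data and non-separable local Hamiltonians when $d<n$.

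The proof has two parts. First, monotonicity recovers the derivative that the diffusion does not. We solve the linearized system with no loss of derivatives, uniformly in $A$. The estimate is the Lasry--Lions identity with a weight, differentiated as in \cite{GM} along the vector fields used in \cite{GPM,AGM}.

The second and main part is a gradient bound for $A=0$. Lions' reduction now gives a sub-elliptic equation. In Bernstein's method the non-separable terms produce errors that are polynomial in the unknown bound $M$, and we have no coercivity with which to absorb them. These errors do, however, vanish with the density. We prove a maximum principle that accepts such errors and has a weaker conclusion: the set where the test function is nearly maximal carries mass at least $M^{-N}$. On the other hand, we bound all moments of the gradient with respect to $m$ by integrating along the trajectories of the agents. The two facts together bound $M$. The use of a weighted Sobolev inequality here is in the spirit of \cite{BDM}.

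\begin{rmk}
\begin{enumerate}
\item We do not treat strong noise on long horizons. The threshold $\epsilon_*$ depends on $T$ and on the data.
\item Theorem~\ref{thm:intro} does not contain the result of \cite{AGM}, which needs neither monotonicity nor a positive density. Nor does it contain that of \cite{Mun2}, which allows other growth rates in $p$.
\item The initial density must have tails that are heavier than exponential. Maxwellian tails are not covered.
\end{enumerate}
\end{rmk}

Section~\ref{sec:prelim} contains the assumptions and two functional inequalities. Section~\ref{sec:linear} develops the linear theory for arbitrary $A$. Section~\ref{sec:apriori} proves the gradient bound, and Section~\ref{sec:global} proves the main theorem. A H\"older estimate of De Giorgi type is deferred to Appendix~\ref{app}.

\section{Standing assumptions and preliminaries}\label{sec:prelim}

Throughout, $\Pi$ is injective and the Kalman condition $\operatorname{rank}(\Pi,B\Pi,\dots,B^{n-1}\Pi)=n$ holds. We remove the drift by writing $z=e^{tB}y$ and replacing $m$ by $e^{t\tr B}m$. Keeping the names of the unknowns and of the data, we obtain
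\begin{equation}\label{eq:L}
\begin{cases}
-\partial_tu-\cA u+H(t,y,m,D_Pu)=0,\\
\partial_tm-\cA m-\div_P\big(mH_p(t,y,m,D_Pu)\big)=0,\\
u(T)=g(y,m(T)),\qquad m(0)=m^0,
\end{cases}
\end{equation}
on $Q=(0,T)\times\Omega$. Here $D=D_y$ and
\begin{gather*}
P(t)=\Pi^\top e^{-tB^\top},\qquad D_P=P(t)D,\qquad \div_PF=\div(P(t)^\top F),\\
A(t)=e^{-tB}Ae^{-tB^\top},\qquad \cA=A(t):D^2 .
\end{gather*}
In the kinetic case $\partial_t$ and $D$ correspond to $\partial_t+v\cdot D_x$ and $(D_x,tD_x+D_v)$ in the original variables. We write $\jp y=(1+|y|^2)^{1/2}$. When $\Omega=\TT^d\times\R^d$, the expressions $\jp y$ and $|y|$ in weights, cutoffs and conditions at infinity refer to the velocity only.

The assumptions are imposed on \eqref{eq:L}. In them $\lambda\in(0,1)$ and $\sigma,e_0,C_0>0$ are fixed, and $C_b^\infty$ is the space of functions that are bounded together with all their derivatives.

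\begin{hyp}\label{hyp:data}
The data are smooth and have the form
\begin{gather*}
H=H_0(p)-\log m-V(y)-U(t,y)+R(t,y,m,p),\\
m^0=e^{\ell^0-V},\qquad g=\sg(y,\log m+V(y)),
\end{gather*}
where:
\begin{enumerate}[(a)]
\item $H_0(0)=0$, $DH_0(0)=0$, $\lambda I\le D^2H_0\le C_0I$ and $|D^3H_0|\le C_0$;
\item $V\ge0$, $e^{-V}\in L^1(\Omega)$, and $DV,U,\ell^0\in C_b^\infty$;
\item $|DV|+|D^2V|+|D^2U|\to0$ as $|y|\to\infty$, uniformly in $t$;
\item $\sg\in C_b^\infty(\Omega\times[-r,r])$ for every $r$, and $\partial_\ell\sg(y,\ell)\ge\lambda$.
\end{enumerate}
\end{hyp}

We use the notation
\begin{gather*}
\ell=\log m+V,\qquad \omega=\frac m{1+m},\qquad \kappa=-mH_m,\qquad S=H_{pp},\qquad c=mH_{pm},\\
E=e_0+p\cdot D_p(H_0+R)-(H_0+R).
\end{gather*}
Up to a bounded term, $E+\ell$ is the running cost. The next assumption is a uniform version of Lions' uniqueness condition.

\begin{hyp}\label{hyp:mono}
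$\kappa\ge\lambda$, $\ 0<S\le C_0I$, and $\ c\cdot S^{-1}c\le4(1-\lambda)^2\kappa$.
\end{hyp}

\begin{hyp}\label{hyp:growth}
\begin{enumerate}[(a)]
\item $E\ge1$ and $\kappa\le C_0E$. For each $r$ there is $C(r)$ such that $E\le C(r)(1+|p|^2)$ when $m\le r$.
\item $|H_p|+|c|+|D_yH_p|\le C_0(1+|p|)$.
\item For $\partial\in\{\partial_t,\partial_{y_1},\dots,\partial_{y_n}\}$ we have $|\partial R|^2\le C_0\kappa E$ and $\partial R_p\cdot S^{-1}\partial R_p\le C_0E$.
\item $|S^{-1}|\le C_0(E+|p|)^{C_0}$. Each derivative of $R$ of order $k\ge0$ in the variables $(t,y,\log m,p)$ is bounded by $C_k\,\omega^\sigma(E+|p|)^{C_k}$.
\end{enumerate}
\end{hyp}

\begin{rmk}
For \eqref{eq:model}, take $H_0=\frac12|p|^2$ and $\log a\in C_b^\infty$, and put $\omega_a=am/(1+am)$. Then $S=(1+am)^{-\alpha}I$, $c=-\alpha\omega_aSp$, and
\[
\kappa=1+\beta(am)^\beta+\tfrac\alpha2\omega_a\,Sp\cdot p,\qquad E=e_0+\tfrac12Sp\cdot p+(am)^\beta .
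\]
Hence $c\cdot S^{-1}c\le2\alpha\kappa$, which gives Assumption~\ref{hyp:mono}. Assumption~\ref{hyp:growth} holds with $e_0=1$ and $\sigma=\min(1,\beta)$. For part (c), note that $\partial R=(1-\kappa)\,\partial\log a$ and $\partial R_p=c\,\partial\log a$.

In the original variables, on $\TT^d\times\R^d$ one may take $V=N\log\jp v$ with $N>d$, or $V=\jp v^{1/2}$. One may take for $U$ and $\log a$ any smooth functions with bounded support in $v$. On $\R^n$ one may take $V=N\log\jp z$ with $N>n$, since $V(e^{tB}y)-V(y)$ can be included in $U$. An admissible terminal cost is $g=\ell+m^\beta+U_T$ with $U_T\in C_b^\infty$. Finally, rescaling $u$ allows any positive constant, however small, in front of $\log m+V$.
\end{rmk}

\subsection{Function spaces}
A pair $(u,m)$ is \emph{regular} if $m>0$ and $u,\ell\in C_b^\infty(\overline Q)$. We write $\sB_r(y_0)$ for Euclidean balls and use the uniformly local norms
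\[
|f|_k=\sup_{y_0}\|f\|_{H^k(\sB_1(y_0))},\qquad \|f\|_k=\sup_{y_0}\|f\|_{L^2(0,T;H^k(\sB_1(y_0)))} .
\]
We set $\partial Q=\{0,T\}\times\Omega$. Constants $C$ may depend on $B$, $\Pi$, and the bounds and rates in Assumptions~\ref{hyp:data}--\ref{hyp:growth}.

\subsection{Tools for the control system}
Let $\nabla=(\partial_t,D_P)$. By the Cayley--Hamilton theorem and the Kalman condition, $P$ has two properties:
\begin{equation}\label{eq:P}
P^{(n)}=\sum_{j<n}a_jP^{(j)}\ \text{ with scalars }|a_j|\le C,\qquad C^{-1}|\xi|^2\le\sum_{j<n}|P^{(j)}(0)\xi|^2\le C|\xi|^2 .
\end{equation}

\begin{lemma}\label{lem:sob}
Let $P$ satisfy \eqref{eq:P} and let $I$ be a bounded interval. There is $\chi_0=\chi_0(n)>1$ such that, for $1\le\chi\le\chi_0$,
\begin{gather}
\|f\|_{L^{2\chi}(I\times\Omega)}\le C\big(\|f\|_{L^2(I\times\Omega)}+\|\nabla f\|_{L^2(I\times\Omega)}\big),\label{eq:sob}\\
\iint_{(I\times\sB_1)^2}|f(t,y)-f(t',y')|\le C\int_{I\times\sB_C}|\nabla f| .\label{eq:poin}
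\end{gather}
The constant depends only on $n$, $|I|^{-1}$, $\sup_I|t|$ and the constant in \eqref{eq:P}.
\end{lemma}

\begin{proof}
Let $J\subset\overline I$ be an interval of length $\tau$ with endpoint $t$. Rescale $J$ to unit length. All norms on the solution space of the rescaled differential equation are equivalent, uniformly in its coefficients. Therefore
\[
\sup_J|P\xi|^2\le\frac C\tau\int_J|P\xi|^2,\qquad
\frac C\tau\int_J|P\xi|^2\ge\sum_{j<n}\tau^{2j}|P^{(j)}(t)\xi|^2\ge\frac{\tau^{2n-2}}{C}|\xi|^2 .
\]
So $\mathsf W=\int_JP^\top P\ge\tau^{2n-1}/C$. Given $|y_1|\le2$, choose $\tau=|y_1|^{1/n}|I|/4$, and let $J$ start at $t$ and point towards the midpoint of $I$. The control $a=P\mathsf W^{-1}y_1$ is bounded by $C$, and $\int_JP^\top a=y_1$.

We can thus join $(t,y)$ to $(t,y+y_1)$ by crossing $J$ along $\pm\partial_t+a\cdot D_P$ and returning along $\partial_t$. On each half of $I$, the intermediate maps shift $t$ by a constant and $y$ by a function of $t$, so they preserve measure. For $q=1,2$ this gives
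\[
\|f(t,y+y_1)-f(t,y)\|_{L^q}\le C|y_1|^{1/n}\|\nabla f\|_{L^q},
\]
where the right side is taken over a domain enlarged by $C$ in $y$. Translations in $t$ are controlled directly. With $q=1$ we obtain \eqref{eq:poin}. With $q=2$ we obtain a bound in $H^{1/(2n)}(I\times\Omega)$, hence \eqref{eq:sob}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

In this section $A\ge0$ is arbitrary. Constants depend on $T$ and $A$ only through an upper bound $L$ for $T$ and $|A|$.

\subsection{The linearized system}
Fix a background pair $(\bar u,\bar m)$, not necessarily a solution, and evaluate $H_p,\kappa,S,c,g_m$ on it. Put
\[
\cP=-\partial_t-\cA+H_p\cdot D_P,\qquad \cP^*\mu=\partial_t\mu-\cA\mu-\div_P(\mu H_p).
\]
The linearization of \eqref{eq:L}, with sources $r=(r_1,r_2,F,r_0,r_T)$, is
\begin{equation}\label{eq:lin}
\begin{cases}
\cP w-\kappa\mu/\bar m=r_1,\\
\cP^*\mu-\div_P(\bar mSD_Pw+c\mu+F)=r_2,\\
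\mu(0)=r_0,\qquad w(T)=g_m\,\mu(T)+r_T .
\end{cases}
\end{equation}
Define
\begin{align*}
[w,\mu]_k&=\sup_t|w(t)|_k+\|D_Pw\|_k+\|e^V\mu\|_k+|e^V\mu(T)|_k,\\
[r]_k&=\|r_1\|_k+\|e^Vr_2\|_k+\|e^VF\|_k+|e^Vr_0|_k+|r_T|_k .
\end{align*}

\begin{prop}\label{prop:lin}
Let $k\ge0$, and suppose that $\bar\ell$, $D_P\bar u$ and their $y$-derivatives up to order $k$ are bounded by $L$. If $[r]_k<\infty$, then \eqref{eq:lin} has a unique weak solution in the sense of \eqref{eq:weak} below, and
\[
[w,\mu]_k\le C(k,L)\,[r]_k .
\]
If $k\ge2$, the same bound holds for $\sup_t|e^V\mu(t)|_{k-2}$.
\end{prop}

\begin{proof}
\emph{Step 1: weights.} Let $\eta\in(0,1)$. Since $DV$ is bounded and tends to zero, mollifying $V$ at a large scale gives $\tilde V$ with $V-\tilde V$ bounded and $|D\tilde V|+|D^2\tilde V|\le\eta$. For $y_0\in\Omega$ put
\[
\varpi=\exp(\tilde V-\eta\jp{y-y_0}),\qquad\theta=\varpi e^{-V}.
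\]
Then $|D\varpi|+|D^2\varpi|\le C\eta\varpi$ and $|D\theta|\le C\theta$, with $C$ independent of $\eta$ and $y_0$. Write $\|\cdot\|_\theta$ for $L^2$ norms with weight $\theta$. Let $\cH$ be the completion of $C_c^\infty([0,T]\times\Omega)$ for the norm
\[
\|w\|_\cH^2=\|(\partial_t+\cA)w\|_\theta^2+\|D_Pw\|_\theta^2+\|w(T)\|_\theta^2 .
\]
Multiplying $(\partial_t+\cA)w$ by $\theta w$ and using Gronwall's lemma gives
\begin{equation}\label{eq:energy}
\sup_t\|w(t)\|_\theta+\|A(t)^{1/2}Dw\|_\theta\le C\|w\|_\cH .
\end{equation}

\emph{Step 2: the case $k=0$.} Given $w\in\cH$, define $\mu$ and $\mu(T)$ by the first and last relations in \eqref{eq:lin}. We call $(w,\mu)$ a weak solution if, for all $\zeta=\varpi\phi$ with $\phi\in\cH$,
\begin{equation}\label{eq:weak}
\int_Q\mu\,\cP\zeta+(\bar mSD_Pw+c\mu+F)\cdot D_P\zeta+\int_\Omega\mu(T)\zeta(T)=\int_Qr_2\zeta+\int_\Omega r_0\,\zeta(0).
\end{equation}
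This has the form $\mathfrak b(w,\phi)=\mathfrak l(\phi)$. By \eqref{eq:energy}, $\mathfrak b$ is a bounded bilinear form on $\cH$, and $\mathfrak l$ is a bounded linear form determined by $r$. With $\mu=\bar m\,\cP w/\kappa$, the terms of $\mathfrak b(w,w)$ in which no derivative falls on $\varpi$ are
\[
\int_Q\varpi\Big(\frac\kappa{\bar m}\mu^2+\mu\,c\cdot D_Pw+\bar mSD_Pw\cdot D_Pw\Big)+\int_\Omega\frac{\varpi\,w(T)^2}{g_m}.
\]
Both $\varpi\bar m$ and $\varpi/g_m$ are comparable to $\theta$, uniformly in $\eta$. By Assumption~\ref{hyp:mono}, this expression is at least $\|w\|_\cH^2/C$. We also have
\[
\cP(\varpi w)-\varpi\cP w=w\,\cP\varpi-2A(t)D\varpi\cdot Dw ,
\]
so \eqref{eq:energy} bounds the remaining terms by $C\eta\|w\|_\cH^2$. Fix $\eta$ small. The Lax--Milgram theorem gives a unique weak solution, with $\|w\|_\cH\le C[r]_0$. Neither the set $\cH$ nor the notion of solution depends on $y_0$. Taking the supremum over $y_0$ proves the estimate for $k=0$.

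\emph{Step 3: derivatives.} Translations in $y$ preserve $\cH$ and commute with $\partial_t$, $\cA$ and $D_P$. A difference quotient of $(w,\mu)$ therefore solves \eqref{eq:lin}. Its sources are the difference quotients of $r$, plus difference quotients of the coefficients multiplied by translates of $D_Pw$, $\mu$ and $\mu(T)$. In the second equation the new terms all enter through $F$. They are controlled by $[w,\mu]_0$, so Step 2 gives the case $k=1$. Induction gives all $k$. Finally, the second equation bounds $\|e^V\partial_t\mu\|_{k-2}$, and we integrate in time from $\mu(0)=r_0$.
\end{proof}

\subsection{Estimates for the MFG equations}
Let $(u,m)$ solve \eqref{eq:L}, and put $\xi=(e^Vm,D_Pu)$. For $|\beta|=j\ge1$, the pair $(D^\beta u,D^\beta m)$ solves \eqref{eq:lin} with background $(u,m)$, $r_2=0$ and $r_0=D^\beta m^0$. By the chain rule, each of $r_1$, $e^VF$ and $r_T$ is a finite sum of terms
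\begin{equation}\label{eq:prod}
f(t,y,\xi)\,D^{\beta_1}\xi\cdots D^{\beta_i}\xi,\qquad i\ge0,\quad1\le|\beta_l|<j,\quad\sum_l|\beta_l|\le j .
\end{equation}
Here $f$ and its derivatives are bounded when $\ell$ and $D_Pu$ are. The terms in $r_T$ involve only the first component of $\xi$.

\begin{prop}\label{prop:pert}
Let $k=n+6$, and let $(\bar u,\bar m)$ be a regular pair satisfying the hypothesis of Proposition~\ref{prop:lin}. Let $\varrho$ be the norm $[\cdot]_k$ of the errors by which it fails to solve \eqref{eq:L}. There is $\varrho_0(L)>0$ such that, if $\varrho\le\varrho_0$, then \eqref{eq:L} has a regular solution with
\[
\sup_t\big\|(u-\bar u,\,D_Pu-D_P\bar u,\,\ell-\bar\ell)(t)\big\|_{C^1_b(\Omega)}\le C(L)\varrho .
\]
\end{prop}

\begin{proof}
Write $(u,m)=(\bar u+w,\bar m+\mu)$ and use the norm $[w,\mu]_k+\sup_t|e^V\mu(t)|_{k-2}$. Since $k-2-\frac{k+1}2>\frac n2$, this norm controls in $L^\infty$ the $y$-derivatives of $\zeta=(e^V\mu,D_Pw)$ up to order $\frac{k+1}2$. In particular $m>0$ on a small ball.

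The system \eqref{eq:L} is \eqref{eq:lin} with sources given by the errors and by Taylor remainders. The remainders are quadratic in $\zeta$, and enter through $r_1$, $F$ and $r_T$. When we differentiate them $k$ times, at most one factor has order above $k/2$. So on a ball of small radius $\delta$ they have size at most $C\delta^2$ and Lipschitz constant at most $C\delta$ in the norm $[\cdot]_k$. By Proposition~\ref{prop:lin} and the contraction principle, there is a solution of norm at most $C\varrho$.

Suppose the solution has finite norm at some order $j\ge k$. Then the terms \eqref{eq:prod} have finite norm at order one, because at most one factor has order above $\frac{j+1}2$. Proposition~\ref{prop:lin} at order one, applied to $(D^\beta u,D^\beta m)$ with $|\beta|=j$, gains one derivative. Hence all $y$-derivatives of $u$ and $\ell$ are bounded. The equations then bound the time derivatives.
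\end{proof}

\begin{prop}\label{prop:crit}
Let $(u,m)$ be a regular solution, and let $\alpha\in(0,1)$. Suppose that $|u|\le L$, and that $\ell(t)$ and $D_Pu(t)$ are bounded by $L$ in $C^\alpha_b(\Omega)$ for all $t$. Then each derivative of $u$ and $\ell$ is bounded by a constant depending only on its order, $L$ and $\alpha$.
\end{prop}

\begin{proof}
Fix $j\ge2$, a time $t$ and a unit ball. For $1\le i<j$, the Gagliardo--Nirenberg inequality reads
\[
\|D^if\|_{L^{2j/i}}\le C\|f\|_{L^\infty}^{1-i/j}\|f\|_{H^j}^{i/j}.
\]
Apply it to $\xi$ minus a mollification of $\xi$. This difference is uniformly small by the H\"older bound. For any $\delta>0$ we obtain
\[
\|D^i\xi\|_{L^{2j/i}}\le\delta\|\xi\|_{H^j}^{i/j}+C_\delta .
\]
By H\"older's and Young's inequalities, each term \eqref{eq:prod} therefore has $L^2$ norm at most $\delta\|\xi\|_{H^j}+C_\delta$, for any $\delta>0$.

Now apply Proposition~\ref{prop:lin} at order zero to $(D^\beta u,D^\beta m)$ for $1\le|\beta|\le j$. This gives $[u,m]_j\le C\delta[u,m]_j+C_\delta$. The left side is finite, so it is bounded once $\delta$ is small. Since $j$ is arbitrary, the equations give the remaining bounds.
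\end{proof}

\section{A priori estimates for the deterministic system}\label{sec:apriori}

In this section $A=0$ and $(u,m)$ is a regular solution. Constants may depend on $T$, but not on the solution. Our goal is the following.

\begin{prop}\label{prop:grad}
$|u|+|\partial_tu|+|Du|+|\ell|\le C$ in $\overline Q$.
\end{prop}

We write $h=\partial_tu$, $p=D_Pu$, $s=\log m$, $u_j=\partial_{y_j}u$ and $s_j=\partial_{y_j}s$. Subscripts on $H$ denote its partial derivatives. By the definition of $E$,
\begin{equation}\label{eq:E}
E+\ell=e_0-U+p\cdot H_p-H .
\end{equation}
If $\ell\le0$, then $m\le1$ and so $E\le C(1+|p|^2)$. Considering the two signs of $\ell$ separately, we find that for all $(t,y,m,p)$
\begin{equation}\label{eq:alg}
E+\ell_+\le C(1+|p|^2)+H_-,\qquad \ell_-\le C(1+|p|^2)+H_+ .
\end{equation}
Also, $|H|\le C(1+|p|^2)$ wherever $\ell$ is bounded.

\subsection{The equation for the value function}
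Let $Y=\partial_t-H_p\cdot D_P$ be the derivative along the trajectories of the agents. The continuity equation reads $Ys=\div_PH_p$. For a field $\bG=(G_0,G')$ with values in $\R\times\R^d$, put
\[
\Div\bG=YG_0+m^{-1}\div_P(mG'),\qquad|\bG|_*^2=\kappa G_0^2+G'\cdot S^{-1}G' .
\]
Define
\begin{align*}
\cL\phi&=\Div\big(\kappa^{-1}Y\phi,\ SD_P\phi-\kappa^{-1}c\,Y\phi\big),\\
\cE(\phi)&=\kappa^{-1}|Y\phi|^2-\kappa^{-1}Y\phi\;c\cdot D_P\phi+SD_P\phi\cdot D_P\phi .
\end{align*}
By Assumption~\ref{hyp:mono}, $\cE(\phi)$ lies between $\lambda$ and $2$ times $\kappa^{-1}|Y\phi|^2+SD_P\phi\cdot D_P\phi$. The chain rule is $\cL(\phi^2/2)=\phi\cL\phi+\cE(\phi)$. For bounded Lipschitz $\psi$ and $\bG$, the continuity equation gives
\begin{gather}
\int_Qm\psi\Div\bG=-\int_Qm(G_0Y\psi+G'\cdot D_P\psi)+\Big[\int_\Omega m\psi G_0\Big]_0^T,\label{eq:green}\\
\int_{\partial Q}m|\psi|\le C\int_Qm(|\psi|+|Y\psi|).\label{eq:trace}
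\end{gather}

The first lemma follows the argument of \cite{Lio,Mun2}.

\begin{lemma}\label{lem:u}
$|u|\le C$ in $\overline Q$ and $|\ell|\le C$ on $\partial Q$.
\end{lemma}

\begin{proof}
Since $\kappa\ge\lambda$, the relation $H(t,y,m,p)=h$ defines a function $m=\mathsf m(t,y,h,p)$. With $\bF=(-\mathsf m,\mathsf mH_p)$, the continuity equation becomes $\nabla\cdot\bF(t,y,\nabla u)=0$. The quadratic form of $D_{(h,p)}\bF$ is $\mathsf m\,\cE$, which is positive. At an interior maximum of $u-\varphi$, the matrix $\nabla\nabla(u-\varphi)$ is symmetric and non-positive. Hence $\nabla\cdot\bF(t,y,\nabla\varphi)\ge0$ at such a point.

For $\varphi=\varphi(t)$, differentiating $H(t,y,\mathsf m,0)=\varphi'$ gives
\[
\frac\kappa{\mathsf m}\nabla\cdot\bF(t,y,\nabla\varphi)=\varphi''-H_t+(H_p+c)\cdot PH_y+\kappa\div_PH_p(t,\cdot,m,0)\big|_{m=\mathsf m}.
\]
By Assumption~\ref{hyp:growth} and \eqref{eq:alg}, the terms after $\varphi''$ are bounded by $CE\le C(1+|\varphi'|)$. So the right side is at most $-1$ for $\varphi=-Le^{\Lambda t}$, if $L\ge1$ and $\Lambda$ is a large constant. It stays negative if we add $\delta\jp y$ to $\varphi$ with $\delta$ small.

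The function $u+Le^{\Lambda t}-\delta\jp y$ therefore attains its maximum on $\partial Q$, at a point where $|p|\le1$. At $t=0$ we would have $h\le-L\Lambda$. This is impossible for large $L$, because $\ell^0$ is bounded. At $t=T$ we have $h\ge-C$, so $\ell\le C$ by \eqref{eq:alg}, and $u=\sg(y,\ell)\le C$. Letting $\delta\to0$ gives the upper bound for $u$. The lower bound is symmetric. Finally, $\partial_\ell\sg\ge\lambda$ turns the bound on $u(T)$ into a bound on $\ell(T)$.
\end{proof}

Set
\[
K=2+\sup_Q|Du|,\qquad M=K+\sup_Q|h|,\qquad\Psi=\tfrac12|Du|^2,\qquad\cN^2=\sum_j\cE(u_j).
\]
Differentiating \eqref{eq:L} in $y_j$ gives
\begin{equation}\label{eq:sj}
s_j=\kappa^{-1}(H_{y_j}-Yu_j),\qquad Ys_j=m^{-1}\div_P\big(m(SD_Pu_j+cs_j+H_{py_j})\big).
\end{equation}
Eliminating $s_j$, and using Assumptions~\ref{hyp:mono} and \ref{hyp:growth}(c), we obtain
\begin{equation}\label{eq:uj}
\cL u_j=\Div\bG_j,\qquad\bG_j=\big(\kappa^{-1}H_{y_j},\,-H_{py_j}-\kappa^{-1}cH_{y_j}\big),\qquad|\bG_j|_*^2\le CE .
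\end{equation}
The boundary flux in \eqref{eq:uj} is $\kappa^{-1}(Yu_j-H_{y_j})=-s_j$. The boundary conditions and Lemma~\ref{lem:u} give
\begin{equation}\label{eq:bc}
s_j=O(1)\ \text{ at }t=0,\qquad s_j=u_j/\partial_\ell\sg+O(1)\ \text{ at }t=T,
\end{equation}
with $\lambda\le\partial_\ell\sg\le C$. From \eqref{eq:uj} we also have
\begin{equation}\label{eq:Psi}
\cL\Psi=\cN^2+\sum_ju_j\Div\bG_j\ge\Div\Big(\sum_ju_j\bG_j\Big)+\tfrac12\cN^2-CE .
\end{equation}

The time derivative does not commute with $D_P$. We have $\partial_tp=D_Ph+b$, where $b=P'Du$. With $f=H_t+H_p\cdot b$, the same computation gives $\partial_ts=\kappa^{-1}(f-Yh)$ and
\begin{equation}\label{eq:h}
\cL h=\Div\bG_h-m^{-1}\div(mP'^\top H_p),\qquad\bG_h=\big(\kappa^{-1}f,\,-Sb-H_{pt}-\kappa^{-1}cf\big).
\end{equation}
By \eqref{eq:sj}, $|Ds|\le C(\sqrt E+\cN)$. Also $|S\,Dp|\le C\cN$, since the entries of $Dp$ are those of the vectors $D_Pu_j$. Therefore
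\begin{equation}\label{eq:hb}
|\bG_h|_*^2\le CK^4E,\qquad|m^{-1}\div(mP'^\top H_p)|\le CK(\sqrt E+\cN).
\end{equation}

\subsection{Moments along trajectories}

\begin{lemma}\label{lem:mom}
Let $\phi$ and $\bG$ be in $C_b^\infty$, with $\cL\phi\ge\Div\bG-CE$ and $|\bG|_*^2\le CE$. Put $J=\kappa^{-1}Y\phi-G_0$. Suppose that, where $\phi>0$, we have $J\ge-C$ at $t=0$ and $J\le C-\phi/C$ at $t=T$. Then $\int_Qm\phi_+^q\le C_q$ for every $q\ge2$.
\end{lemma}

\begin{proof}
Let $\EE$ denote integration over the integral curves of $Y$, with initial points distributed according to $m^0$. Then $\int_Qm\psi=\EE\int_0^T\psi\,dt$. By \eqref{eq:E}, $Yu=e_0-U-E-\ell$. Lemma~\ref{lem:u} then gives, along each curve,
\[
\Theta:=1+\int_0^TE\,dt\le C+\int_0^T\ell_-\,dt .
\]
Since $\EE\int_0^Te^{-\ell}dt=\int_Qe^{-V}\le C$, all moments of $\Theta$ are bounded.

Let $\phi^*$ be the maximum of $\phi_+$ along a curve. Testing with $\phi_+^{2q-1}$ in \eqref{eq:green} and using Young's inequality, we get
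\[
\mathcal I:=\EE\Big[\phi_+(T)^{2q}+\int_0^T\phi_+^{2q-2}\kappa^{-1}|Y\phi|^2dt\Big]\le C_q\,\EE\big[(1+\phi^*)^{2q-1}\Theta\big].
\]
Along each curve, $(\phi^*)^q\le\phi_+(T)^q+q\int_0^T\phi_+^{q-1}|Y\phi|\,dt$. The Cauchy--Schwarz inequality and $\kappa\le CE$ then give $\EE[(\phi^*)^{2q}/\Theta]\le C_q\mathcal I$. We also have
\[
(\phi^*)^{2q-1}\Theta\le\delta(\phi^*)^{2q}/\Theta+C_{q,\delta}\Theta^{4q-1}.
\]
Taking $\delta$ small yields $\EE[(\phi^*)^{2q}/\Theta]\le C_q$. Hence $\EE(\phi^*)^q\le C_q(\EE\Theta)^{1/2}\le C_q$.
\end{proof}

\begin{cor}\label{cor:mom}
For every $q\ge2$, $\ \int_Qm|Du|^q\le C_q$ and $\int_Qm|h|^q\le C_qK^{2q}$.
\end{cor}

\begin{proof}
By \eqref{eq:uj} and \eqref{eq:bc}, the lemma applies to $\pm u_j$. For the second bound take $\phi=K^{-2}(\pm h+\Psi)-C$. The interior hypotheses follow from \eqref{eq:Psi}--\eqref{eq:hb}, with the term $CK\cN$ absorbed by $\frac12\cN^2$. On $\partial Q$ we have $|h|\le CK^2$. So $\phi\le0$ there if $C$ is large, and the boundary hypotheses are empty.
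\end{proof}

\subsection{A maximum principle with errors}
We write $M^*$ for a power of $M$ whose exponent does not depend on the solution and may change from line to line. Since $M\ge2$, it absorbs constants. By \eqref{eq:alg} and Assumption~\ref{hyp:growth}, $E+\kappa+|S^{-1}|+|H_p|\le M^*$. Together with \eqref{eq:sj} and $Ys=\div_PH_p$, this gives
\begin{equation}\label{eq:crude}
|\nabla\phi|\le M^*\cE(\phi)^{1/2},\qquad|\partial_ts|+|Ds|+|\partial_tp|+|Dp|\le M^*(1+\cN).
\end{equation}

\begin{lemma}\label{lem:max}
Let $\Phi\in C_b^\infty(\overline Q)$ and $\Sigma=\{\Phi>\sup\Phi-1\}$. Suppose that, for some $N_0$, the following hold on $\Sigma$:
\begin{gather*}
\cL\Phi\ge1-M^{N_0}\omega^\sigma(1+\cN),\\
Y\Phi\ge-M^{N_0}\omega^\sigma\ \text{ at }t=0,\qquad Y\Phi\le M^{N_0}\omega^\sigma\ \text{ at }t=T .
\end{gather*}
Then $\int_\Sigma m\ge M^{-N}$, where $N$ depends only on $N_0$, $T$ and the assumptions.
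\end{lemma}

\begin{proof}
For bounded Lipschitz $\phi$ put $\mathcal D(\phi)=\int_Qm(\cE(\phi)+\phi^2)$. Test \eqref{eq:Psi} with $\phi^2$. The interior flux has norm $|\cdot|_*$ at most $CK(\cN+\sqrt E)$. By \eqref{eq:bc}, the boundary flux is at most $CK^2$. Using \eqref{eq:trace} and Young's inequality, we obtain
\begin{equation}\label{eq:hardy}
\int_Qm\cN^2\phi^2\le M^*\mathcal D(\phi).
\end{equation}
Fix $\chi=\min(\chi_0,1+2\sigma)$. Apply \eqref{eq:sob} to $m^{1/2}\phi$, and estimate the term containing $\nabla s$ by \eqref{eq:crude} and \eqref{eq:hardy}. This gives
\begin{equation}\label{eq:wsob}
\Big(\int_Qm^\chi|\phi|^{2\chi}\Big)^{1/\chi}\le M^*\mathcal D(\phi).
\end{equation}

For $\sup\Phi-1\le k<\sup\Phi$, let $\Sigma_k=\{\Phi>k\}$ and $\phi=(\Phi-k)_+\le1$. Testing the hypotheses with $\phi$ gives
\[
\mathcal D(\phi)\le\int_Qm(\cE(\phi)+\phi)\le M^*\int_Qm\,\omega^\sigma(1+\cN)\phi+M^*\int_{\partial Q}m\,\omega^\sigma\phi .
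\]
We have $|Y\omega^\sigma|\le\sigma\omega^\sigma|Ys|$. So by \eqref{eq:trace} and \eqref{eq:crude}, the right side is at most
\[
M^*\int_{\Sigma_k}m\,\omega^\sigma\big((1+\cN)\phi+\cE(\phi)^{1/2}\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq:hardy} now give $\mathcal D(\phi)\le M^*\int_{\Sigma_k}m\,\omega^{2\sigma}$.

Let $\nu$ be the measure with density $m\,\omega^{\chi-1}$. This density is at least $m\,\omega^{2\sigma}$ and at most $\min(m,m^\chi)$. By \eqref{eq:wsob},
\[
\nu(\Sigma_{k'})\le M^*(k'-k)^{-2\chi}\,\nu(\Sigma_k)^\chi\qquad\text{for }k'>k .
\]
Stampacchia's lemma \cite[Lemme 4.1]{Sta} says that such an inequality forces $\nu(\Sigma_{k+\delta})=0$ as soon as $\delta^{2\chi}\ge M^*\nu(\Sigma_k)^{\chi-1}$. Take $k=\sup\Phi-1$ and $\delta=\frac12$. The set $\Sigma_{k+\delta}$ is open and non-empty, so it has positive measure. Hence $\int_\Sigma m\ge\nu(\Sigma)\ge M^{-N}$.
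\end{proof}

\subsection{The gradient bound}
Call a term \emph{negligible} if it is bounded by $M^*\omega^\sigma(1+\cN)$. We write $\simeq$, $\preceq$ and $\succeq$ for relations that hold up to negligible terms.

By Assumption~\ref{hyp:growth}(d), the derivatives of $R$ up to order three are bounded by $M^*\omega^\sigma$. This applies in particular to $\kappa-1$, $c$, $S-D^2H_0$ and $H_p-DH_0$. By \eqref{eq:crude}, the total first derivatives of these quantities along the solution are negligible. Thus, when we expand $\Div$ of the fields above, every term containing a derivative of $R$ is negligible. Similarly,
\begin{equation}\label{eq:second}
\sqrt E+|YDu|+|Yp|+|Dp|+|Yb|+|D_Pb|+|Ds|\preceq C(K+\cN),
\end{equation}
where $\sqrt E\preceq CK$. From \eqref{eq:Psi}, \eqref{eq:h} and \eqref{eq:hb} we obtain
\begin{equation}\label{eq:dilute}
\cL\Psi\simeq\cN^2-Du\cdot YD(V+U),\qquad|\cL h|\preceq CK(K+\cN).
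\end{equation}
For a polynomial $\psi(t)$ of degree two with coefficients bounded by $M^*$, and for a fixed $\varphi\in C_b^\infty(\Omega)$, the definition of $\cL$ and \eqref{eq:second} give
\begin{equation}\label{eq:barriers}
\cL\psi\simeq\psi'',\qquad\cL\varphi\succeq D^2\varphi[P^\top H_p,P^\top H_p]-C_\varphi(K+\cN).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
\emph{Step 1: $K\le C_qM^{N/q}$ for every $q\ge2$, with $N$ independent of $q$.}
We will fix small constants $a$ and $\eta$, in this order. We may assume that $K$ is large in terms of both.

Choose $r$ such that $|D^2(V+U)|\le\eta$ for $|y|\ge r$. By \eqref{eq:dilute},
\[
\cL\Psi\succeq\cN^2-CK-C\eta K^2-C\eta^{-1}|H_p|^2\mathbf 1_{\{|y|\le r\}} .
\]
Let $\vartheta$ be a cutoff equal to one near the origin, and let $\varphi=\Lambda\,\vartheta(y/\varrho)\jp y$. We have $D^2\jp y[P^\top\xi,P^\top\xi]\ge\jp y^{-3}|\xi|^2/C$, and the cutoff contributes $O(\Lambda/\varrho)$ to $D^2\varphi$. Choosing first $\Lambda$ and then $\varrho$ large, we can arrange that
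\[
D^2\varphi[P^\top\xi,P^\top\xi]\ge\big(C\eta^{-1}\mathbf 1_{\{|y|\le r\}}-\eta\big)|\xi|^2 .
\]
Consider
\[
\Phi=\Psi+\varphi+aK^2(1+t)^2 .
\]
By \eqref{eq:barriers},
\[
\cL\Phi\succeq\cN^2+(2a-C\eta)K^2-C_\eta(K+\cN)\ge1,
\]
if $C\eta\le a$ and $K$ is large. If also $a(1+T)^2\le\frac18$, then $\Psi\ge K^2/4$ on $\Sigma$.

On $\partial Q$ we have $Yu_j=H_{y_j}-\kappa s_j=-s_j+O(1)+O(M^*\omega^\sigma)$. Also $|Y\varphi|\le C_\eta K$. So \eqref{eq:bc} gives, on $\Sigma$,
\begin{align*}
Y\Phi&\ge2aK^2-C_\eta K-M^*\omega^\sigma&&\text{at }t=0,\\
Y\Phi&\le-K^2/C+2a(1+T)K^2+C_\eta K+M^*\omega^\sigma&&\text{at }t=T .
\end{align*}
For $a$ small and $K$ large, Lemma~\ref{lem:max} applies. Combined with Corollary~\ref{cor:mom}, it gives
\[
M^{-N}\le\int_{\{|Du|\ge K/2\}}m\le C_qK^{-q}.
\]

\emph{Step 2: the time derivative.} Consider
\[
\Phi=\pm h+\Psi-\Lambda K^2(1+T^2-t^2).
\]
By \eqref{eq:dilute} and \eqref{eq:barriers},
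\[
\cL\Phi\succeq\cN^2-CK(K+\cN)+2\Lambda K^2\ge1
\]
for a large constant $\Lambda$. We may also assume that $\Phi\le|h|$ in $Q$ and $\Phi\le0$ on $\partial Q$. If $\sup\Phi>2$, then $\Sigma$ does not meet $\partial Q$, and $|h|\ge\frac12\sup\Phi$ on $\Sigma$. Lemma~\ref{lem:max} and Corollary~\ref{cor:mom} then give $M^{-N}\le C_q(K^2/\sup\Phi)^q$. In either case $|h|\le C_qK^2M^{N/q}$.

\emph{Step 3: conclusion.} The two steps give $M\le C_qM^{3N/q}$. Taking $q=6N$ yields $M\le C$. The bound on $\ell$ follows from \eqref{eq:alg}, and the bound on $u$ is Lemma~\ref{lem:u}.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{thm}\label{thm:main}
Let $\Pi$ be injective, let $(B,\Pi)$ satisfy the Kalman condition, and let Assumptions~\ref{hyp:data}--\ref{hyp:growth} hold.
\begin{enumerate}[(i)]
\item For every $T>0$ there is $\epsilon_*>0$ such that \eqref{eq:L} has a regular solution $(u_A,m_A)$ for every $A\ge0$ with $|A|\le\epsilon_*$. Each derivative of $u_A$ and of $\log m_A+V$ is bounded independently of $A$, and
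\[
\|u_A-u_0\|_{L^\infty}+\|\log(m_A/m_0)\|_{L^\infty}\le C|A| .
\]
\item For every $A\ge0$ there is $T_*>0$ such that \eqref{eq:L} has a regular solution if $T\le T_*$. It depends only on $|A|$, $B$, $\Pi$ and the bounds in the assumptions.
\item For all $A\ge0$ and $T>0$, \eqref{eq:L} has at most one classical solution with $u$ and $Du$ bounded, $m>0$ and $m\in L^1(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence for $A=0$.} For $\tau\in[0,1]$, replace $U$, $R$, $\ell^0$ and $\sg$ by
\[
\tau U,\qquad R(t,y,\tau m,p),\qquad\tau\ell^0,\qquad(1-\tau)\ell+\tau\sg,
\]
where $R=0$ at $\tau=0$. These data satisfy the assumptions with constants independent of $\tau$. Indeed $\kappa$, $S$, $c$ and $E$ are simply evaluated at $\tau m$, and $\omega(\tau m)\le\omega(m)$. By Assumption~\ref{hyp:growth}(d), the data and their derivatives are continuous in $\tau$, uniformly on sets where $\ell$ and $p$ are bounded.

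Let $\mathcal T$ be the set of $\tau$ for which a regular solution exists. It contains $0$, with the solution $u=0$, $m=e^{-V}$. It is open in $[0,1]$: apply Proposition~\ref{prop:pert} with the solution at a nearby value of $\tau$ as background. By Propositions~\ref{prop:grad}, \ref{prop:holder} and \ref{prop:crit}, all derivatives of $u$ and $\ell$ are bounded uniformly for $\tau\in\mathcal T$. So $\mathcal T$ is closed, by the Arzel\`a--Ascoli theorem. Hence $1\in\mathcal T$, and we obtain $(u_0,m_0)$.

\emph{Proof of (i).} The pair $(u_0,m_0)$ solves \eqref{eq:L} with diffusion $A$ up to the errors $\cA u_0$ and $\cA m_0$. Their norm $[\cdot]_{n+6}$ is $O(|A|)$. For small $|A|$, Proposition~\ref{prop:pert} gives $(u_A,m_A)$ and the rate. Proposition~\ref{prop:crit} gives the uniform bounds.

\emph{Proof of (ii).} Take the background $\bar m=m^0$, $\bar u=\sg(y,\ell^0)$. It satisfies both boundary conditions. Its interior errors have bounded derivatives, so their norm $[\cdot]_{n+6}$ is $O(\sqrt T)$. The threshold in Proposition~\ref{prop:pert} is uniform for $T\le1$, and the claim follows.

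\emph{Proof of (iii).} This is the Lasry--Lions argument. Let $w$ and $\mu$ be the differences of the value functions and of the densities of two solutions. Integrate $\partial_t(w\mu)$ against a cutoff $\vartheta(y/r)$. The terms with derivatives of the cutoff tend to zero as $r\to\infty$, because $w$, $Dw$ and $H_p$ are bounded and the densities are integrable. We obtain
\[
\int_\Omega w(T)\mu(T)+\int_Q\int_0^1\Big(\frac\kappa m\mu^2+\mu\,c\cdot D_Pw+mSD_Pw\cdot D_Pw\Big)d\theta=0 .
\]
Here the coefficients are evaluated on the segment joining the two values of $(m,p)$. Both integrands are non-negative. Assumption~\ref{hyp:mono} forces $\mu=0$ and $D_Pw=0$. Then $w$ is a bounded solution of $(\partial_t+\cA)w=0$ with $w(T)=0$, so $w=0$.
\end{proof}

\appendix
\section{A H\"older estimate}\label{app}

\begin{prop}\label{prop:holder}
Let $A=0$ and let $(u,m)$ be a regular solution. There are $\alpha\in(0,1)$ and $C$, independent of the solution, such that $\ell(t)$ and $Du(t)$ are bounded by $C$ in $C_b^\alpha(\Omega)$ for all $t\in[0,T]$.
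\end{prop}

\begin{proof}
We use De Giorgi's method \cite{DG}. By Proposition~\ref{prop:grad}, $\cE(\phi)$ is comparable to $|\nabla\phi|^2$. The fields $\bG_j$ and the boundary fluxes \eqref{eq:bc} are bounded, and $m$ is comparable to a constant on each set $[0,T]\times\sB_1(y_0)$.

Let $w=\pm u_j$. Let $\zeta$ be a cutoff supported in such a set, not necessarily zero on $\partial Q$. Testing \eqref{eq:uj} with $\zeta^2(w-k)_+$ and using \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:cacc}
\int_Q\zeta^2|\nabla(w-k)_+|^2\le C\int_Q(\zeta^2+|\nabla\zeta|^2)(w-k)_+^2+C\int_{\{w>k\}}\zeta^2 .
\end{equation}

Fix $(t_0,y_0)\in\overline Q$. For small $r$, define a positive symmetric matrix $\mathsf L_r$ and a cylinder $Q_r$ by
\begin{gather*}
|\mathsf L_r\xi|^2=\sum_{j<n}r^{2j+2}|P^{(j)}(t_0)\xi|^2,\\
Q_r=\big((t_0-r,t_0+r)\cap(0,T)\big)\times(y_0+\mathsf L_r\sB_1).
\end{gather*}
For $\Lambda\ge1$ we have $\mathsf L_r\sB_\Lambda\subset\mathsf L_{\Lambda r}\sB_1\subset\mathsf L_r\sB_{\Lambda^n}$. The Kalman condition gives $\sB_{r^n/C}\subset\mathsf L_r\sB_1$.

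The substitution $t=t_0+rt'$, $y=y_0+\mathsf L_ry'$ maps $Q_r$ onto $I\times\sB_1$, where $I\subset(-1,1)$ and $|I|\ge1$. It replaces $P$ by $rP(t_0+rt')\mathsf L_r^{-1}$, which satisfies \eqref{eq:P} uniformly. So Lemma~\ref{lem:sob} holds uniformly in the new variables. So does \eqref{eq:cacc}, with a factor $r^2$ in its last term.

Let $\Lambda$ be a large fixed constant and $J$ a large integer. Suppose that $\osc_{Q_{\Lambda r}}w\ge2^Jr$. After an affine normalization, possibly changing the sign, we have $w\le1$ on $Q_{\Lambda r}$ and $w\le0$ on half of $Q_r$. Put $k_i=1-2^{-i}$. Apply \eqref{eq:poin} to the truncation of $w$ between $k_i$ and $k_{i+1}$, and then use \eqref{eq:cacc}. For $i<J$ this gives
\[
|Q_r\cap\{w>k_{i+1}\}|^2\le C|Q_r|\,|Q_{\Lambda r}\cap\{k_i<w<k_{i+1}\}| .
\]
Summing over $i$, we find $|Q_r\cap\{w>k_J\}|\le CJ^{-1/2}|Q_r|$. If $J$ is large, the usual iteration of \eqref{eq:sob} and \eqref{eq:cacc} over levels between $k_J$ and $k_{J+1}$ yields $w\le k_{J+1}$ on $Q_{r/2}$. In all cases, therefore,
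\[
\osc_{Q_{r/2}}w\le(1-2^{-J-2})\osc_{Q_{\Lambda r}}w+2^Jr .
\]
Hence $\osc_{Q_r}Du\le Cr^\beta$ for some $\beta\in(0,1)$.

By \eqref{eq:cacc}, it follows that $\int_{Q_r}\cN^2\le Cr^{2\beta-2}|Q_r|$. By \eqref{eq:crude}, $|\nabla\ell|\le C(1+\cN)$. So \eqref{eq:poin} bounds the mean oscillation of $\ell$ on $Q_r$ by $Cr^\beta$. Summing over dyadic radii, $\ell(t_0,y_0)$ differs from its mean on $Q_r$ by at most $Cr^\beta$.

Finally, if $y_1$ is within distance $r^n/C$ of $y_0$, the cylinder of radius $r$ at $(t_0,y_1)$ lies in $Q_{2r}$. Thus $\ell$ and $Du$ differ by at most $Cr^\beta$ at these two points. This proves the claim with $\alpha=\beta/n$.
\end{proof}

\end{document}
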